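# A short proof of the Li–Reidys limit theorem for RNA structures of fixed genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Reidys found the bivariate generating function of RNA structures of genus $g$, its uniform asymptotics, and a central limit theorem for the number of arcs. We give a short proof of all three statements. One double count replaces the enumeration of chord diagrams and shapes by genus. The triangle inequality, applied to a difference of two squares, locates the dominant singularity for all parameters at once. The same argument gives their results on loops and pseudoknots, and removes the restriction on the minimum arc length from the central limit theorem.

## 1. The theorem

A *diagram* is a set of disjoint pairs $(i,j)$, $i<j$, called arcs, on the vertices $1,\dots,n$. The arc $(i,j)$ has length $j-i$, and a *1-arc* has length 1. The arcs $(i,j)$ and $(i+1,j-1)$ are *parallel*, and a *stack* is a maximal run of parallel arcs. A *hairpin* is an arc that encloses no paired vertex. A *matching* is a diagram without unpaired vertices. A *shape* is a matching without 1-arcs or parallel arcs.

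A matching with $k$ arcs has *gaps* $0,\dots,2k$, where gap $i$ separates vertices $i$ and $i+1$. Send each gap $i<2k$ to the gap just after the partner of $i+1$, and send gap $2k$ to gap $0$. The cycles of this permutation are the *faces*, that is, the boundary components of the associated fatgraph. The *genus* $g$ is given by
$$\#\text{faces}=k+1-2g.$$
The genus of a diagram is computed after deleting its unpaired vertices. The diagrams of genus 0 are those without crossing arcs.

Fix $\lambda,r\ge1$. A *structure* is a diagram whose arcs have length at least $\lambda$ and whose stacks have at least $r$ arcs. Let $D_g(x,y)$ count structures of genus $g$, with $x$ marking vertices and $y$ marking arcs. Let $S_g(z)$ count shapes of genus $g$ by arcs. Put
$$u=(x^2y)^r,\qquad A=1-x^2y+u,\qquad Q=\sum_{i=0}^{\lambda-2}x^i,$$
$$B=(1-x)A+uQ,\qquad \Delta=B^2-4uA.$$

**Theorem** (Li and Reidys [LR, Theorems 7–9]). *Let $g,\lambda,r\ge1$ and $\lambda\le r+1$.*

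**(a)** *We have $D_g=D_0\,S_g(h)$, where $h=uD_0^2/(A-uD_0^2)$.*

**(b)** *The least positive zero $\rho(y)$ of $\Delta(\cdot,y)$ extends analytically to a complex neighbourhood of $y=1$. Uniformly in such a neighbourhood,*
$$D_g(x,y)=\delta_g(y)\,(\rho(y)-x)^{-(6g-1)/2}\,(1+o(1))\qquad(x\to\rho(y)),$$
$$[x^n]D_g(x,y)=c_g(y)\,n^{(6g-3)/2}\rho(y)^{-n}\,(1+O(1/n)),$$
*where $\delta_g$ and $c_g$ are analytic and nonzero.*

**(c)** *Let $Y_n$ be the number of arcs of a uniformly random structure of genus $g$ on $n$ vertices. Put $\theta(s)=\rho(e^s)$ and*
$$\mu=-\frac{\theta'(0)}{\theta(0)},\qquad \sigma^2=\mu^2-\frac{\theta''(0)}{\theta(0)}.$$
*These constants do not depend on $g$, and $\sigma^2>0$. The distribution function of $(Y_n-\mu n)/(\sigma\sqrt n)$ is uniformly within $O(n^{-1/2})$ of the standard normal one.*

## 2. Earlier proofs and what is new

I know of two earlier routes to this theorem.

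The proof in [LR] derives (a) by inflating shapes through stacks, induced stacks and stems. It then imports two results:

- The formula for $S_g$ of Huang and Reidys [HR], proved with the bijections of Chapuy and Rémy (see also [LR2]).
- The singular expansion of $D_0$ of Barrett, Li and Reidys [BLR]. This uses resultants and Newton–Puiseux expansions, and its hypotheses are checked by inspection for $\lambda\le4$, $r\le3$.

A critical composition of singular expansions and a Hankel contour estimate lead to (b). As written, that estimate bounds the relative error by $O(n^{-1/2})$.

The second route is due to Andersen, Penner, Reidys and Waterman [APRW] for $\lambda=2$. It uses $D_g=(A/B)\,C_g(uA/B^2)$, where $C_g$ counts matchings of genus $g$; the general identity is [LR, Corollary 2]. The Harer–Zagier theorem [HZ] shows that $C_g(z)$ is a polynomial times $(1-4z)^{1/2-3g}$. This yields the error $O(1/n)$, once the dominant singularity of the composition has been located.

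**What is new.** The proof below uses neither the Harer–Zagier theorem, nor the formula for $S_g$, nor an expansion of $D_0$, nor a transfer theorem. It rests on two observations.

1. Only the top two coefficients of the shape polynomial matter. The relation between them that gives the error $O(1/n)$ holds because a quadrilateral has two diagonals.
2. Up to a harmless factor, $\Delta=(1-F)^2-H^2$, where $F$ and $H$ have nonnegative coefficients. This shows that the dominant zero is unique and simple, and that $\sigma^2>0$, with no case checking.

Section 4, which is not needed for the theorem, treats loops and pseudoknots. It also proves (c) for all $\lambda$ and $r$, whereas [LR] indicates an extension only to $\lambda=r+2$.

**Borrowed ideas.** The reduction to shapes is that of [LR], and is dual to the scheme decomposition of [CMS]. The bound $6g-2$ is in [R+] and [LR2]. The substitution $w=K/(1+K)$ is the usual device for Smirnov words [FS, Chapter III], and the same weight appears in [APRW]. Identity (5) is a form of the classical factorization of the Narayana discriminant. Lemma 3 is the easiest case of Darboux's method.

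Apart from elementary analysis, we quote one general result. As in [LR], it serves only to pass from asymptotics to limit laws.

**Quasi-powers theorem** ([Hw]; [FS, Theorems IX.8 and IX.14]). *Let $Y_n$ be random nonnegative integers. Suppose that*
$$\mathbb E e^{sY_n}=a(s)e^{n\varphi(s)}\bigl(1+O(n^{-1/2})\bigr)$$
*uniformly for complex $s$ near $0$, where $a,\varphi$ are analytic, $a(0)=1$, $\varphi(0)=0$ and $\varphi''(0)>0$. Then the last assertion of (c) holds with $\mu=\varphi'(0)$ and $\sigma^2=\varphi''(0)$.*

*Suppose also that $\mathbb E y^{Y_n}$ decays exponentially, uniformly on compact subsets of $\{|y|=1,\ y\ne1\}$. Then the local limit theorem holds:*
$$\sup_l\left|\sigma\sqrt{2\pi n}\;\mathbb P(Y_n=l)-e^{-(l-\mu n)^2/(2\sigma^2n)}\right|\to0.$$

## 3. The proof

### Step 1. A double count

Regard a face as a polygon whose corners are its gaps. An arc $(i,j)$ contributes two sides, $i-1\to j$ and $j-1\to i$. If these lie in different faces, deleting the arc glues the two faces along them. One arc and one face disappear, so the genus is unchanged. The inverse operation joins two gaps of a face by a new arc, which cuts the face along that diagonal.

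In a nonempty matching, a face of length 1 is the inside of a 1-arc. A face of length 2 lies between two parallel arcs or outside a *rainbow*, an arc joining the first and last vertices. So deleting a 1-arc, a rainbow, or one of two parallel arcs preserves the genus.

Call a matching a *core* if all its faces have length at least 3. Equivalently, a core is a nonempty shape without a rainbow. Let $a_k$ be the number of cores of genus $g$ with $k$ arcs. A shape of genus $g\ge1$ is a core with or without an added rainbow, so
$$S_g(z)=(1+z)\sum_k a_kz^k.$$

**Lemma 1.** *Let $N=6g-2$. Then $a_k=0$ for $k>N$, $a_N>0$, and $Na_N=2a_{N-1}$.*

*Proof.* There are $2k+1$ gaps and $k+1-2g$ faces, so
$$\sum_{\text{faces}}(\text{length}-3)=N-k.\tag{1}$$
Thus a core has $k\le N$. It has $k=N$ exactly when all faces are triangles, and $k=N-1$ exactly when one face is a quadrilateral and the rest are triangles.

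The concatenation of $g$ copies of $\{(1,3),(2,4)\}$ has the single face $0\to3\to2\to1\to4\to\cdots$, so it has genus $g$. Cutting this face into triangles shows that $a_N>0$.

Neither side of an arc ends where the other begins, while any two sides of a triangle are consecutive. Hence each arc of a core with $N$ arcs borders two different triangles. Deleting it gives a core with $N-1$ arcs, together with one of the two diagonals of its quadrilateral. Adding that diagonal reverses the operation. ∎

By the binomial theorem, the polynomial
$$P_g(v)=\sum_k a_k\Bigl(\frac{v-1}2\Bigr)^k=\sum_{j=0}^Np_jv^j$$
therefore has $p_N>0$ and $p_{N-1}=0$.

### Step 2. A closed form

If the innermost arc of a stack is not a hairpin, it encloses an endpoint of every arc of some other stack. Its length is then at least $r+1\ge\lambda$. So the length condition need only be imposed on hairpins.

A stack of at least $r$ arcs has generating function $K=u/(1-x^2y)$. Put $w=K/(1+K)=u/A$, so that $w+w^2+\cdots=K$. Resizing a stack changes neither the genus nor the lengths of hairpins. We may therefore *drop the stack condition* and give weight $w$ to each arc and weight $x$ to each unpaired vertex.

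Write $D=D_0$. Decomposing a noncrossing diagram at its first vertex gives $D=1+xD+w(D-Q)D$. This is the first of the identities
$$\frac1D+wD=\frac BA,\qquad \frac1D-wD=\frac{\sqrt\Delta}A.\tag{2}$$
The second follows by squaring the first and subtracting $4w$, where $\sqrt\Delta$ has constant term 1. Since $h=wD^2/(1-wD^2)$, we obtain
$$D(1+h)=\frac A{\sqrt\Delta},\qquad 1+2h=\frac B{\sqrt\Delta}.\tag{3}$$

Now take a diagram of genus $g\ge1$. Call an arc $(i,j)$ *planar* if no arc with an endpoint in $[i,j]$ crosses another arc. Deleting the planar arcs and the unpaired vertices leaves a matching without 1-arcs, the *skeleton*. The diagram is recovered by filling each gap of the skeleton with a noncrossing diagram, and all hairpins lie in these fillings. Conversely, a matching without 1-arcs has no planar arc, so it is the skeleton of each of its fillings.

A skeleton with $m$ arcs thus contributes $w^mD^{2m+1}=D(wD^2)^m$. Each skeleton arises from a unique shape by replacing its arcs with stacks of arbitrary positive sizes. By Step 1 these operations preserve the genus. As $\sum_{j\ge1}(wD^2)^j=h$, we get $D_g=D\,S_g(h)$, which is **(a)**. By (3),
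$$\boxed{\,D_g=\frac A{\sqrt\Delta}\;P_g\!\left(\frac B{\sqrt\Delta}\right)=\sum_{j=0}^Np_j\,AB^j\,\Delta^{-(j+1)/2}.\,}\tag{4}$$

### Step 3. The dominant zero of $\Delta$

Put $E=1/(1-x)$ and $t=x^{\lambda-1}$, so that $Q=(1-t)E$. Define
$$F=K\bigl((1+t)E^2-1\bigr),\qquad H=2\sqrt t\,KE^2,\qquad \Phi=F+H.$$
These series have nonnegative coefficients, with half-integer exponents allowed in $H$ and $\Phi$. After division by $1-x^2y$, the quantities $u$, $A$ and $BE$ become
$$K,\qquad 1-F+(1+t)KE^2,\qquad 1-F+2KE^2.$$
Substituting these into $\Delta=B^2-4uA$ gives
$$\Delta=(1-x)^2(1-x^2y)^2\,\bigl((1-F)^2-H^2\bigr).\tag{5}$$
The function $\Phi(x,1)$ increases from $0$ to $\infty$ on $(0,1)$. Define $\rho_0\in(0,1)$ by $\Phi(\rho_0,1)=1$.

**Lemma 2.** *The number $\rho_0$ is a simple zero of $\Delta(\cdot,1)$, and $(\rho_0,1)$ is the only zero of $\Delta$ with $|x|\le\rho_0$ and $|y|=1$.*

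*Proof.* At $(\rho_0,1)$ the factor $1-F-H$ vanishes and has negative $x$-derivative, while $1-F+H=2H>0$. So the zero is simple.

At any zero with $|x|\le\rho_0$ and $|y|=1$ we have $1=F\pm H$. Hence
$$1=\operatorname{Re}F+\operatorname{Re}(\pm H)\le F(\rho_0,1)+H(\rho_0,1)=1.$$
Equality forces every monomial of $F$, and of $H^2$, to take the same value at $(x,y)$ as at $(\rho_0,1)$. The series $F$ contains two monomials with ratio $x$ and two with ratio $x^2y$. So $x=\rho_0$ and $y=1$. ∎

By the implicit function theorem, this zero continues to an analytic function $\rho(y)$ near $y=1$, which is real for real $y$. Write
$$\Delta(\rho(y)z,y)=(1-z)\,W(z,y).$$
Then $W$ is analytic, $W(0,y)=1$, and $W(z,1)\ne0$ for $|z|\le1$. By compactness there is $R>1$ such that $W\neq0$ for $|z|\le R$ and $y$ near 1. Thus all powers of $W$ are analytic there, and for real $y$ the least positive zero of $\Delta(\cdot,y)$ is $\rho(y)$.

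### Step 4. Coefficients and the limit law

**Lemma 3.** *Let $\alpha$ be real and let $G(x,y)$ be analytic near $\{|x|\le\rho_0\}\times\{1\}$. Uniformly for $y$ near $1$,*
$$[x^n]\,G\Delta^{-\alpha}=\rho(y)^{-n}n^{\alpha-1}\left(\frac{G(\rho(y),y)\,W(1,y)^{-\alpha}}{\Gamma(\alpha)}+O(1/n)\right).$$

*Proof.* Write $G(\rho(y)z,y)W(z,y)^{-\alpha}=\sum f_kz^k$ and $(1-z)^{-\alpha}=\sum b_nz^n$. The coefficient we want is $\rho(y)^{-n}\sum_kf_kb_{n-k}$. After decreasing $R>1$ if necessary, Cauchy's estimate gives $f_k=O(R^{-k})$ uniformly in $y$. So the terms with $k>n/2$ are exponentially small. For $k\le n/2$, Stirling's formula gives
$$b_{n-k}=n^{\alpha-1}\bigl(1/\Gamma(\alpha)+O((k+1)/n)\bigr).$$
Multiply by $f_k$ and sum over $k$. ∎

In (4), the term $j=N$ has $\alpha=(6g-1)/2$. Its factor $p_NAB^N$ is positive at $(\rho_0,1)$, since $0<\rho_0<1$. Because $p_{N-1}=0$, every other term has $\alpha$ smaller by at least 1. Substituting $\Delta=(1-x/\rho(y))W$ gives the first formula of **(b)**, and Lemma 3 gives the second.

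By (b), the quasi-powers estimate holds with $a(s)=c_g(e^s)/c_g(1)$ and $\varphi(s)=\log(\rho_0/\theta(s))$. Here $\varphi'(0)=\mu$ and $\varphi''(0)=\sigma^2$. It remains to show that $\sigma^2>0$.

Since $\Phi(\rho_0,1)=1$, there is a random pair $(X,L)$ with
$$\mathbb P(X=i,\ L=l)=\rho_0^{\,i}\,[x^iy^l]\Phi.$$
Its moment generating function is finite near the origin because $\rho_0<1$. For small real $s$, the equation $\Phi(\theta(s),e^s)=1$ reads $\mathbb E\,e^{sL-\varphi(s)X}=1$. Differentiating once and twice at $s=0$ gives
$$\mu=\frac{\mathbb EL}{\mathbb EX}>0,\qquad \sigma^2=\frac{\mathbb E(L-\mu X)^2}{\mathbb EX}.$$
The support of $(X,L)$ contains two points $(i,l)$ and $(i+1,l)$, and $L-\mu X$ cannot vanish at both. So $\sigma^2>0$. This proves **(c)** and completes the proof of the theorem. ∎

*Example.* For $g=1$ we have $\sum a_kz^k=z^2(1+z)^2$, so (4) reads $D_1=u^2A^3\Delta^{-5/2}$. For $\lambda=r=1$ we find $\rho(y)=1/(1+2\sqrt y)$, $\mu=1/3$ and $\sigma^2=1/18$.

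## 4. Further consequences

### 4.1. Arbitrary minimum arc length

**Proposition 4.** *Part (c) holds for all $g,\lambda,r\ge1$.*

*Proof.* We used $\lambda\le r+1$ only in the first paragraph of Step 2. So for all $\lambda,r$ the theorem holds for *relaxed* structures, in which the length condition is imposed only on hairpins. It suffices to show that a proportion $O(n^{-1/2})$ of these have an arc of length less than $\lambda$.

In such a relaxed structure, take a shortest arc. It is not a hairpin and encloses no whole arc, so another arc crosses it. Then a whole stack of the skeleton crosses it, and that stack has fewer than $\lambda$ arcs.

In terms of $K$,
$$h=\sum_{j\ge1}K^j(D^2-1)^{j-1}D^2.$$
The $j$-th term corresponds to replacing a shape arc by $j$ stacks of the structure. Consecutive stacks are separated by two noncrossing structures, not both empty. The exceptional structures are therefore bounded coefficientwise by
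$$D\,S_g'(h)\sum_{1\le j<\lambda}K^j(D^2-1)^{j-1}D^2.$$
By (2) and (3), $2uD=B-\sqrt\Delta$ and $2h=B/\sqrt\Delta-1$. So a power of $x$ times this series is a finite sum of terms $G\Delta^{-\alpha}$ with $\alpha\le(6g-2)/2$. Lemma 3 and (b) give the required proportion. ∎

### 4.2. Loops

Suppose the interval strictly inside an arc splits into unpaired vertices and $j$ intervals spanned by arcs. If $j\ge2$, the arc closes a *multi-loop*. If $j=1$, it closes a *bulge* when there are unpaired vertices on exactly one side of the inner arc, and an *interior loop* when there are some on both sides.

**Proposition 5** (cf. [LR, Theorem 12]). *Let $\lambda\le r+1$. The numbers of stacks, hairpins, bulges, interior loops and multi-loops each satisfy a central limit theorem with rate $O(n^{-1/2})$ and a local limit theorem. For each statistic, $\mu$ and $\sigma^2>0$ are the same for all $g\ge0$.*

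*Proof.* Mark the five statistics by $y_1,\dots,y_5$. Set one of these equal to $y$ and the others equal to 1. In this proof, put
$$K=\frac{y_1x^{2r}}{1-x^2},\qquad t=y_2x^{\lambda-1},\qquad J=2y_3xE+y_4x^2E^2,$$
$$u=y_5K,\qquad A=1-KJ+uE^2,\qquad B=(1-x)A+KE(y_5-t).$$
Define $w,h,\Delta$ from $u,A,B,D$ as before, where $D$ is now the marked series in genus 0.

Let $T$ count the noncrossing structures that have a rainbow. Then $D=1/(1-x-T)$. Sorting by the loop that the outer stack closes gives
$$T=K\bigl(tE+JT+y_5(D-E-E^2T)\bigr).$$
Eliminating $T$ yields (2), and hence (3). With $F=K(J+tE^2)$ and $H=2\sqrt{y_5t}\,KE^2$, we have $BE=1-F+2uE^2$ and $A=1-F+tKE^2+uE^2$. Therefore
$$\Delta=(1-x)^2\bigl((1-F)^2-H^2\bigr).$$
Again $F$ and $H$ have nonnegative coefficients, and $F$ contains two monomials with ratio $x$. Also, $F$ or $H^2$ contains a monomial linear in $y$. So the proofs of Lemmas 2 and 3, and of $\sigma^2>0$, apply.

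A shape arc is replaced by a nonempty sequence of stacks, with separators of weight $J+y_5(D^2-E^2)$. Together with two gaps, it contributes
$$\frac{KD^2}{1-K\bigl(J+y_5(D^2-E^2)\bigr)}=\frac h{y_5}.$$
The innermost arc of this sequence is not a hairpin and closes no bulge or interior loop. It closes a multi-loop exactly when the shape arc does. So a shape with $k$ arcs and $\nu$ multi-loops contributes $y_5^{\nu-k}Dh^k$. (The series in [LR, Theorem 10] omits the factor $y_5^\nu$. Our argument works with or without it.)

For $g\ge1$, it follows from (2) and (3) that $x^{2r}D_g$ is a Laurent polynomial in $\sqrt\Delta$, with coefficients analytic for $|x|<1$, $y\ne0$. Its most singular term is $G\Delta^{-(6g-1)/2}$, with $G(\rho_0,1)>0$. For $g=0$, use $2uD=B-\sqrt\Delta$. In both cases Lemma 3 gives the quasi-powers estimate, with the same function $\varphi$.

Finally, let $y$ range over a compact subset of $\{|y|=1,\ y\neq1\}$. By Lemma 2, $\Delta$ has no zero in some fixed disc $|x|\le\rho_0+\varepsilon<1$. Cauchy's estimate gives the exponential decay needed for the local limit theorem. ∎

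The last paragraph also proves the local limit theorem for arcs when $\lambda\le r+1$.

### 4.3. Pseudoknots

A *pseudoknot* is a connected component, with at least two arcs, of the crossing graph of a diagram. Its *type* is the core obtained by deleting everything else and collapsing each stack to one arc. For a core $\omega$, let $d(\omega)$ be the quantity (1), computed with the genus of $\omega$.

**Proposition 6.** *Let $\lambda\le r+1$, and let $\zeta$ be a pseudoknot type of genus at most $g$. In a uniformly random structure of genus $g$ on $n$ vertices, the expected number of pseudoknots of type $\zeta$ is $\Theta(n^{-d(\zeta)/2})$.*

The H-type pseudoknot, kissing hairpin, 3-knot and 4-knot have genus 1 and $2,3,3,4$ arcs. This gives the orders $n^{-1},n^{-1/2},n^{-1/2},1$ of [LR, Theorem 14].

*Proof.* By Step 2, the structures that reduce to a given core $\omega$ with $k$ arcs have generating function $D(1+h)h^k$. By (3) and Lemma 3, they have probability $\Theta(n^{-d(\omega)/2})$. A structure has the same pseudoknot types as its core, with multiplicity, because planar arcs and rainbows cross nothing and parallel arcs cross the same arcs. There are finitely many cores of genus $g$. So it suffices to show that the minimum of $d(\omega)$, over those containing the type $\zeta$, is $d(\zeta)$.

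Inserting one matching into a gap of another merges one face of each, of lengths $p$ and $q$, into a face of length $p+q-1$. The other faces are unchanged, and the genera add.

Let $C$ be a pseudoknot of type $\zeta$ in $\omega$. Since $C$ is a connected component, any other arc with an endpoint in an inner gap of $C$ has both endpoints there. Thus $\omega$ is obtained by inserting matchings into the inner gaps of $C$, and then inserting the result into a possibly empty matching. Distinct faces of $C$ therefore become distinct faces of $\omega$ that are no shorter. Collapsing the stacks of $C$ only removes faces of length 2. All faces of $\omega$ have length at least 3, so (1) gives $d(\omega)\ge d(\zeta)$.

If $\zeta$ has genus $g$, equality holds for $\omega=\zeta$. Otherwise take a core of the complementary genus whose faces are all triangles. Add a rainbow to it and to $\zeta$, and concatenate the two. The result is a core of genus $g$ with $6g-2-d(\zeta)$ arcs. ∎
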